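\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\renewcommand{\P}{\mathscr{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\sL}{s\mathscr{L}_\infty}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cog}{\mathsf{Cog}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tp}[1]{^{\langle #1\rangle}}
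\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RNat}{RNat}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\MC}{MC}

\title{Convolution homotopy Lie algebras as bifunctors of infinity-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operadic twisting morphism $\alpha:\C\to\P$ makes the linear maps from a $\C$-coalgebra to a $\P$-algebra into a homotopy Lie algebra. Robert-Nicoud and Wierstra showed that this construction is functorial for $\infty$-morphisms in each slot separately, that the two actions need not commute, and that they commute up to homotopy if $\alpha$ is Koszul. We determine the twisting morphisms for which a bifunctor on $\infty$-morphisms exists, over any field of characteristic zero. The two known actions commute up to homotopy only if $\alpha$ is Koszul, and they then assemble into an essentially unique homotopy coherent bifunctor. If $\infty$-morphisms may act in any way whatsoever, a strict bifunctor exists if and only if $\alpha$ is gauge trivial, and a homotopy coherent one exists if and only if the morphism $g:\Omega\C\to\P$ associated to $\alpha$ satisfies $ghg\simeq g$ for some morphism $h$ in the homotopy category of rational operads.
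\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homotopy Lie algebras govern deformation problems in characteristic zero and model rational homotopy types. The maps that compare them are usually $\infty$-morphisms rather than strict morphisms, Kontsevich's formality morphism \cite{kon} being the best known instance. Many of the homotopy Lie algebras met in practice, such as deformation complexes of morphisms and models of mapping spaces, are convolution algebras. Given a twisting morphism
\[
\alpha:\C\longrightarrow\P
\]
from a cooperad to an operad, the convolution algebra $\hom^\alpha(D,A)$ of Wierstra \cite{w} and Robert-Nicoud \cite{rn} consists of the linear maps from a $\C$-coalgebra $D$ to a $\P$-algebra $A$. It is a bifunctor for strict morphisms. Our aim is to decide for which $\alpha$ it is a bifunctor for $\infty$-morphisms.

\medskip

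The question was raised by Robert-Nicoud and Wierstra in \cite{rnw1}. They constructed an action $\hom^\alpha_\ell$ of $\infty$-morphisms of coalgebras and an action $\hom^\alpha_r$ of $\infty$-morphisms of algebras, and showed by an associative example that the two need not commute. In the sequel \cite[Thm.~3.6]{rnw2} they proved that the actions commute up to homotopy when $\alpha$ is Koszul, which gives a bifunctor on homotopy categories. They showed that this can fail for $\alpha=0$, and left open whether the Koszul hypothesis can be weakened \cite[Rem.~3.7]{rnw2}. In a related direction, Laplante-Anfossi and Mazuir \cite{lam} proved that no universal formula for the tensor product of $A_\infty$-morphisms is strictly compatible with composition.

\medskip

The question has four versions. One can ask for a strict bifunctor or for a homotopy coherent one. One can also require it to restrict to $\hom^\alpha_\ell$ and $\hom^\alpha_r$, or require only that it agree with $\hom^\alpha$ on strict morphisms. We settle all four. Write $g:\Omega\C\to\P$ for the morphism of operads associated to $\alpha$ and $I$ for the unit operad. Each entry below is a necessary and sufficient condition for the bifunctor to exist.
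\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & restricting to $\hom^\alpha_\ell$ and $\hom^\alpha_r$ & with any action of $\infty$-morphisms\\ \hline
strict & $\C=\P=I$ (Corollary \ref{cor:strictcanonical}) & $\alpha$ is gauge trivial (Theorem \ref{thm:strict})\\
coherent & $\alpha$ is Koszul (Theorem \ref{thm:koszul}) & $ghg\simeq g$ for some $h$ (Theorem \ref{thm:main})
\end{tabular}
\end{center}
Here $h:\P\to\Omega\C$ is a morphism in the homotopy category of operads over $\Q$. Theorem \ref{thm:koszul} shows moreover that mere commutation up to homotopy forces $\alpha$ to be Koszul, so the hypothesis in \cite{rnw2} cannot be weakened. The results in the right column assume neither that the bifunctor is given by universal formulas nor that it is continuous. Over $\Q$ we also identify the whole space of coherent bifunctors: it is the space of pairs consisting of a morphism $h$ and a homotopy $ghg\simeq g$.

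\medskip

Two points are left open. Over fields other than $\Q$, we compute the space of coherent bifunctors only in the Koszul case. Also, we do not classify incoherent bifunctors with values in the homotopy category, except for those restricting to $\hom^\alpha_\ell$ and $\hom^\alpha_r$.

\subsection*{Structure of the paper}

Section \ref{sec:rec} collects the results we use. Section \ref{sec:koszul} treats the actions $\hom^\alpha_\ell$ and $\hom^\alpha_r$, and Section \ref{sec:strict} treats arbitrary strict bifunctors. In Section \ref{sec:operations} we compute the derived natural operations on (co)algebras, and in Section \ref{sec:coherent} we deduce the classification of coherent bifunctors. Section \ref{sec:app} applies the results to some classical twisting morphisms.

\subsection*{Notations and conventions}

The ground field $\K$ has characteristic $0$, chain complexes are unbounded, and $\otimes$ and $\hom$ are taken over $\K$. We follow \cite{lv} for operads. As in \cite{rnw1}, the cooperad $\C$ and the operad $\P$ are symmetric and reduced, meaning $0$ in arity $0$ and $\K$ in arity $1$, and coalgebras are conilpotent. Other operads and $\Sy$-modules are only required to vanish in arity $0$. We write $\sL=\Omega\mathrm{Com}^\vee$ for the operad of shifted homotopy Lie algebras, and $\mathcal{A}_\bullet$ for the polynomial forms on the simplices. A chain complex used as an algebra or as a coalgebra carries the trivial structure. Limits indexed by large categories are taken in a larger universe.

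\section{Recollections}\label{sec:rec}

\subsection{Bar and cobar constructions}\label{sub:bar}

Fix a twisting morphism $\alpha:\C\to\P$. It factors as $\alpha=g\iota=\pi f$, where $\iota:\C\to\Omega\C$ and $\pi:\B\P\to\P$ are the universal twisting morphisms and $f:\C\to\B\P$ is a morphism of cooperads. It is \emph{Koszul} if $\C\circ_\alpha\P$ is acyclic in arities $\geq2$. Equivalently, the same holds for $\P\circ_\alpha\C$, or $g$ is a quasi-isomorphism \cite[Sect.~6.6]{lv}. Both $\iota$ and $\pi$ are Koszul.

Let $\Cog$ and $\Alg$ be the categories of $\C$-coalgebras and $\P$-algebras. We abbreviate the cobar-bar adjunction to
\[
L=\Omega_\alpha:\Cog\rightleftarrows\Alg:\B_\alpha=R\ ,
\]
with unit $\eta$ and counit $\epsilon$. We have $LD=\Omega_\pi f_*D$ and $RA=\B_\iota g^*A$. If $\alpha$ is Koszul, then $\eta_D$ and $\epsilon_A$ are quasi-isomorphisms \cite[Sect.~11.3]{lv}. No boundedness is needed for this. Indeed, filter $LRA$ by the number of factors from $A$, and filter $RLD$ by giving degree $2p-1$ to the $p$-th step of the coradical filtration of $D$. The associated graded complexes are then Koszul complexes.

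Iterated bar and cobar constructions of a chain complex $V$ are Schur functors of $V$. For instance $LV=\P(V)$, $RV=\C(V)$ and $RLV=(\C\circ_\alpha\P)(V)$. They are graded by the \emph{weight}, that is, the number of factors from $V$. Multiplication by $s\in\K$ on $V$ induces multiplication by $s^n$ in weight $n$. We will use the following filtration twice.

\begin{itemize}
\item[$(*)$] Suppose that the Schur functor of an $\Sy$-module $X$ takes values in $\C$-coalgebras. Then $(LX)(n)$ has a finite filtration by the number $k$ of factors from $X$. The graded piece for $k=1$ is $X(n)$. For $k\ge2$ it is naturally a direct summand of a finite sum of complexes $\P(k)\otimes X(n_1)\otimes\dots\otimes X(n_k)$ with all $n_i<n$. The same holds for $\Omega_\iota$, and dually for $R$ and $\B_\pi$.
\end{itemize}

\subsection{Infinity-morphisms relative to a twisting morphism}

Following \cite[Sect.~3]{rnw1}, an $\infty$-morphism of algebras $\Psi:A\rightsquigarrow A'$ is a morphism of coalgebras $RA\to RA'$. An $\infty$-morphism of coalgebras $\Phi:D'\rightsquigarrow D$ is a morphism of algebras $LD'\to LD$. They form categories $\Alg_\infty$ and $\Cog_\infty$. The linear components $\psi_1$ and $\phi_1$ are chain maps and are compatible with composition. There are natural $\infty$-morphisms
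\[
u_A:A\rightsquigarrow LRA\qquad\text{and}\qquad v_D:RLD\rightsquigarrow D\ ,
\]
given by $\eta_{RA}$ and $\epsilon_{LD}$. They satisfy $\epsilon_Au_A=1_A$ and $v_D\eta_D=1_D$. Put
\[
\J=\Cog^\op\times\Alg\ ,\quad \J_\ell=\Cog_\infty^\op\times\Alg\ ,\quad \J_r=\Cog^\op\times\Alg_\infty\ ,\quad \J_\infty=\Cog_\infty^\op\times\Alg_\infty\ .
\]
The inclusion $j:\J\to\J_\infty$ is the identity on objects. It has a left adjoint
\[
F(D,A)=(RLD,LRA)\ ,
\]
with unit $(v,u)$ and counit $(\eta,\epsilon)$. The inclusions of $\J$ into $\J_\ell$ and $\J_r$ have left adjoints given by the same formula in one slot only.

\subsection{Convolution homotopy Lie algebras}\label{sub:conv}

The convolution operad $\hom(\C,\P)$ acts on $\hom(D,A)$, and twisting morphisms $\C\to\P$ are the same as morphisms of operads $\sL\to\hom(\C,\P)$ \cite[Thm.~4.1]{rnw1}. This defines a functor on $\J$ that we denote by
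\[
H(D,A)=\hom^\alpha(D,A)\ .
\]
Its brackets are $\ell_n(x_1,\dots,x_n)=\gamma_A(\alpha\circ1)\,\mathbf{x}\,\Delta_D^n$, where $\mathbf{x}$ is the symmetrization of $x_1\otimes\dots\otimes x_n$. They vanish if $D$ or $A$ is trivial. The Maurer--Cartan elements of $H(D,A)$ are the twisting morphisms $D\to A$, and so correspond both to morphisms $LD\to A$ and to morphisms $D\to RA$. Moreover,
\begin{equation}\label{eq:change}
\hom^\alpha(D,A)=\hom^\pi(f_*D,A)=\hom^\iota(D,g^*A)\ .
\end{equation}

For an $\infty$-morphism $\Theta$ of $\sL$-algebras and an element $x$ of degree $0$, write $\Theta^{(n)}(x)=\frac1{n!}\Theta_n(x,\dots,x)$. Write $\Theta(x)=\sum_n\Theta^{(n)}(x)$ when the sum is defined.

\begin{theorem}[{\cite[Thm.~5.1, Cor.~5.4]{rnw1}, \cite[Prop.~3.4]{rnw2}}]\label{thm:rnw}
The formulas
\[
\hom^\alpha_\ell(\Phi,1)_n(x_1,\dots,x_n)=\gamma_A\,\mathbf{x}\,\phi_n\ ,\qquad\hom^\alpha_r(1,\Psi)_n(x_1,\dots,x_n)=\psi_n\,\mathbf{x}\,\Delta^n_D
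\]
extend $H$ to functors from $\J_\ell$ and $\J_r$ to $\sL$-algebras with $\infty$-morphisms. On Maurer--Cartan elements, the first precomposes a morphism $LD\to A$ with $\Phi$, and the second postcomposes a morphism $D\to RA$ with $\Psi$.
\end{theorem}

Let $\m$ be a finite-dimensional nilpotent commutative dg algebra. Then $H(D,A)\otimes\m=H(D,A\otimes\m)$. A family of symmetric maps $\Theta_n$ of degree $0$ is an $\infty$-morphism if and only if $x\mapsto\Theta(x)$ preserves Maurer--Cartan elements after tensoring with every such $\m$. To see this, take for $\m$ the duals of the finite-dimensional subcoalgebras of the bar construction.

\subsection{Homotopy coherent diagrams}

Let $\mathbb F$ be $\Q$ or $\K$, and let $\mathcal D(\mathbb F)$ be its derived $\infty$-category. For an operad $\O$ over $\mathbb F$, let $\mathcal{A}lg_\O$ be the $\infty$-category obtained from $\O$-algebras by inverting the quasi-isomorphisms. The $\infty$-category $\mathcal L=\mathcal{A}lg_{\sL}$ over $\K$ is also the localization of $\sL$-algebras with $\infty$-morphisms at the $\infty$-quasi-isomorphisms. Two $\infty$-morphisms agree in its homotopy category exactly when they are homotopic \cite{val}.

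\begin{definition}
A \emph{strict extension} of $H$ is a functor $G$ from $\J_\infty$ to $\sL$-algebras with $\infty$-morphisms such that $Gj=H$. A \emph{coherent extension} of $H$ is a functor $G:\J_\infty\to\mathcal L$ together with an equivalence $Gj\simeq H$. The \emph{space of coherent extensions} is the homotopy fibre over $H$ of $j^*:\Fun(\J_\infty,\mathcal L)\to\Fun(\J,\mathcal L)$.
\end{definition}

Let $\mathsf I$ be a category. We write $\RNat_{\mathbb F}$ for the mapping complex in $\Fun(\mathsf I,\mathcal D(\mathbb F))$. For $X$ in this functor category, the space $\Str^{\mathbb F}_\O(X)$ of \emph{$\O$-structures on $X$} is the homotopy fibre over $X$ of
\[
\Fun(\mathsf I,\mathcal{A}lg_\O)\longrightarrow\Fun(\mathsf I,\mathcal D(\mathbb F))\ .
\]
We write $\Map_{\mathbb F}$ for derived mapping spaces of operads over $\mathbb F$.

\begin{theorem}\label{thm:end}
Let $\E$ be an operad over $\mathbb F$ and let $X$ be a functor from $\mathsf I$ to $\E$-algebras. Suppose that the action $\E(n)\to\RNat_{\mathbb F}(X^{\otimes_{\mathbb F}n},X)$ is an equivalence for all $n\ge1$. Then for every operad $\O$ over $\mathbb F$, pulling back the action gives an equivalence $\Map_{\mathbb F}(\O,\E)\simeq\Str^{\mathbb F}_\O(X)$.
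\end{theorem}

This combines known results. In characteristic zero, dg operads model the algebras in the monoidal $\infty$-category of $\Sy$-modules \cite{ch,h1}, and their algebras model the left modules in $\mathcal D(\mathbb F)$ \cite[Cor.~4.11]{h2}. The hypothesis says that $\E$ is an endomorphism object of $X$ for the action of $\Sy$-modules on $\Fun(\mathsf I,\mathcal D(\mathbb F))$. Module structures on an object are classified by algebra maps to its endomorphism object \cite[Sect.~4.7.1]{ha}.

\section{Functoriality for Koszul twisting morphisms}\label{sec:koszul}

In this section we decide when the two functors of Theorem \ref{thm:rnw} fit together. It turns out that it suffices to test them on one universal pair of $\infty$-morphisms.

\subsection{A universal pair of infinity-morphisms}

Let $V$ be a finite-dimensional vector space in degree $0$. Take $v=v_V$ and $u=u_{LV}$, and consider the composites
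\[
\Theta=\hom^\alpha_r(1,u)\hom^\alpha_\ell(v,1)\qquad\text{and}\qquad\overline\Theta=\hom^\alpha_\ell(v,1)\hom^\alpha_r(1,u)
\]
from $H(V,LV)$ to $H(RLV,LRLV)$. The inclusion $x:V\to LV$ is a cycle of the abelian algebra $H(V,LV)$.

\begin{lemma}\label{lem:universal}
The Maurer--Cartan elements $\Theta(x)$ and $\overline\Theta(x)$ correspond to the endomorphisms $1$ and $L(\eta_V)\epsilon_{LV}$ of $LRLV$. Their components of weight $n$ are $\Theta^{(n)}(x)$ and $\overline\Theta{}^{(n)}(x)$.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:rnw}. The element $x$ corresponds to $1_{LV}$ and to $\eta_V$. Applying $\hom^\alpha_\ell(v,1)$ gives $\epsilon_{LV}$, which is adjoint to $1_{RLV}$. Then $\hom^\alpha_r(1,u)$ gives $\eta_{RLV}$, which is adjoint to $1_{LRLV}$. In the other order we first get $\eta_{RLV}\eta_V$, which is adjoint to $L(\eta_V)$, and then $L(\eta_V)\epsilon_{LV}$.

For $s\in\K$, both composites intertwine $H(1,L(s))$ with $H(1,LRL(s))$, and $L(s)x=sx$. Hence $LRL(s)\Theta^{(n)}(x)=s^n\Theta^{(n)}(x)$, so $\Theta^{(n)}(x)$ takes values in weight $n$. The same holds for $\overline\Theta$.
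\end{proof}

\begin{corollary}\label{cor:strictcanonical}
There is a strict extension restricting to $\hom^\alpha_\ell$ and $\hom^\alpha_r$ if and only if $\C=\P=I$.
\end{corollary}

\begin{proof}
Such an extension forces $\Theta=\overline\Theta$, so $L(\eta_V)$ is surjective. Passing to indecomposables, $\eta_V:V\to(\C\circ\P)(V)$ is surjective for all $V$, so $\C=\P=I$. Conversely, if $\C=\P=I$ then all $\infty$-morphisms are strict.
\end{proof}

\subsection{Extension of the bifunctor up to homotopy}

\begin{theorem}\label{thm:koszul}
The following are equivalent.
\begin{enumerate}
\item The twisting morphism $\alpha$ is Koszul.
\item For all $\Phi$ and $\Psi$, the composites $\hom^\alpha_r(1,\Psi)\hom^\alpha_\ell(\Phi,1)$ and $\hom^\alpha_\ell(\Phi,1)\hom^\alpha_r(1,\Psi)$ are homotopic.
\item There is a functor $\J_\infty\to\mathcal L$ whose restrictions to $\J_\ell$ and $\J_r$ are equal to $\hom^\alpha_\ell$ and $\hom^\alpha_r$.
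\end{enumerate}
When these hold, the space of functors as in (3) and the space of all coherent extensions of $H$ are contractible.
\end{theorem}

The implication from (1) to (2) is \cite[Thm.~3.6]{rnw2}. Like that result, the implication from (1) to (3) rests on the bar-cobar resolution.

\begin{proof}
Clearly (3) implies (2).

\medskip

Assume (2). Let $\m=t\K[t]/(t^{N+1})$. The functor $\mathfrak g\mapsto\pi_0\MC(\mathfrak g\otimes\m\otimes\mathcal A_\bullet)$ inverts $\infty$-quasi-isomorphisms by the Dolgushev--Rogers theorem \cite{dr}, applied to the filtration by powers of $t$. It therefore takes the same value on $\Theta$ and $\overline\Theta$, and the Maurer--Cartan elements $\Theta(tx)$ and $\overline\Theta(tx)$ are joined by a path. A path gives a morphism of algebras
\[
LRLV\longrightarrow LRLV\otimes\m\otimes\mathcal A_1\ ,
\]
whose two endpoints induce the same map in homology. By Lemma \ref{lem:universal}, these endpoints send an element $z$ of weight $N$ to $z\otimes t^N$ and to $L(\eta_V)\epsilon_{LV}(z)\otimes t^N$. As $N$ is arbitrary, $L(\eta_V)\epsilon_{LV}$ is the identity in homology. Since also $\epsilon_{LV}L(\eta_V)=1$, the map $L(\eta_V)$ is a quasi-isomorphism for all $V$.

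Put $X=\C\circ_\alpha\P$. We have shown that $LI\to LX$ is a quasi-isomorphism of $\Sy$-modules. Let $n\geq2$, and suppose that $I\to X$ is a quasi-isomorphism in arities less than $n$. In arity $n$, the map $LI\to LX$ is then a quasi-isomorphism on the graded pieces $k\ge2$ of $(*)$, by the K\"unneth formula. Hence it is one on the remaining piece, which is $0\to X(n)$. By induction, $\alpha$ is Koszul.

\medskip

Assume (1). For $\mathsf I$ one of $\J,\J_\ell,\J_r,\J_\infty$, let $\Fun'(\mathsf I)\subseteq\Fun(\mathsf I,\mathcal L)$ be the full subcategory of functors that invert pairs of strict quasi-isomorphisms. It contains every functor whose restriction to $\J$ is equivalent to $H$. Let $j:\J\to\mathsf I$ be the inclusion and $F$ its left adjoint.

The counit $Fj\to1$ consists of quasi-isomorphisms. So $F$ preserves strict quasi-isomorphisms, the functors $j^*$ and $F^*$ preserve $\Fun'$, and $j^*F^*\simeq1$ on $\Fun'(\J)$. Each component of the unit $1\to jF$ is a section of a component of the counit, so it is inverted by every functor in $\Fun'(\mathsf I)$. Thus $F^*j^*\simeq1$, and $j^*:\Fun'(\mathsf I)\to\Fun'(\J)$ is an equivalence. In particular, the space of coherent extensions is contractible.

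It follows that the restriction
\[
\Fun'(\J_\infty)\longrightarrow\Fun'(\J_\ell)\times_{\Fun'(\J)}\Fun'(\J_r)
\]
is an equivalence of quasi-categories. It is also an isofibration, because the nerves of $\J_\ell$ and $\J_r$ are simplicial subsets of the nerve of $\J_\infty$ meeting in the nerve of $\J$. So it is a trivial fibration, and its fibre over $(\hom^\alpha_\ell,\hom^\alpha_r)$ is contractible.
\end{proof}

\section{Failure to be a strict bifunctor}\label{sec:strict}

Corollary \ref{cor:strictcanonical} does not exclude that better formulas than those of Theorem \ref{thm:rnw} could commute strictly. We now show that this happens only when the convolution algebra is abelian in disguise.

\subsection{Gauge trivial twisting morphisms}

\begin{definition}
The twisting morphism $\alpha$ is \emph{gauge trivial} if there is a degree $0$ map of graded $\Sy$-modules $\lambda:\C\to\P$, equal to the identity in arity $1$, such that
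\begin{equation}\label{eq:gauge}
\partial\lambda+\gamma_\P(\alpha\circ\lambda)\Delta_\C=0\ .
\end{equation}
\end{definition}

This is gauge equivalence with $0$, written with the formula for the gauge action due to Dotsenko, Shadrin and Vallette \cite{dsv}. Equation \eqref{eq:gauge} says that $\lambda:\C(V)\to\P(V)$ is a twisting morphism from the cofree coalgebra to the free algebra, for every $V$. It suffices to check it on finite-dimensional spaces $V$ in degree $0$.

\begin{theorem}\label{thm:strict}
The following are equivalent.
\begin{enumerate}
\item The functor $H$ has a strict extension.
\item The twisting morphism $\alpha$ is gauge trivial.
\item There is an $\infty$-isomorphism from the abelian $\sL$-algebra $\hom(D,A)$ to $\hom^\alpha(D,A)$ which is natural on $\J$.
\end{enumerate}
\end{theorem}

\subsection{Strict extensions on trivial objects}

In the next two lemmas, $G$ is a strict extension of $H$.

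\begin{lemma}\label{lem:linear}
If $V$ is a trivial coalgebra and $W$ is a trivial algebra, then the $\infty$-morphisms $G(1_V,\Psi)$ and $G(\Phi,1_W)$ are strict, for all $\Psi$ and $\Phi$.
\end{lemma}

\begin{proof}
Multiplication by $2$ is a strict endomorphism of $V$, and $H(2,1)$ is multiplication by $2$. It commutes with $G(1_V,\Psi)$. So the $n$-th component of $G(1_V,\Psi)$ is annihilated by $2^n-2$. The other case is the same.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\Psi:V\rightsquigarrow W$ be an $\infty$-morphism between trivial algebras, and let $\pr:RV\to V$ be the projection. Then $G(1_{RV},\Psi)^{(n)}(\pr)=0$ for $n\ge2$.
\end{lemma}

\begin{proof}
Regard $V$ also as a trivial coalgebra, and let $v=v_V:RLV\rightsquigarrow V$. Since $G$ is a bifunctor,
\[
G(1_{RLV},\Psi)\,G(v,1_V)=G(v,1_W)\,G(1_V,\Psi)
\]
on $H(V,V)$. By Lemma \ref{lem:linear}, every factor except possibly $G(1_{RLV},\Psi)$ is strict. Putting $z=G(v,1_V)(1_V)$, we get
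\[
G(1_{RLV},\Psi)^{(n)}(z)=0\qquad\text{for }n\ge2\ .
\]
We now compute $z:RLV\to V$. The identity $v\,RL(s)=s\,v$ gives $z\,RL(s)=sz$ for all $s\in\K$, so $z$ vanishes in weights $\ge2$. The identity $v\eta_V=1$ gives $z\eta_V=1_V$. Therefore $z=\pr\,R(p)$, where $p:LV\to V$ is the projection. Since $G(1,\Psi)$ commutes with $H(R(p),1)$, we obtain
\[
G(1_{RV},\Psi)^{(n)}(\pr)\,R(p)=0\qquad\text{for }n\ge2\ .
\]
The map $R(p)$ is surjective, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}

Assume (1). Let $V$ be a finite-dimensional vector space in degree $0$, and put
\[
y_n=G(1_{RV},u_V)^{(n)}(\pr):RV\longrightarrow LRV\ .
\]
For a linear map $a:V\to V'$ we have $u_{V'}a=LR(a)u_V$ and $a\,\pr=\pr\,R(a)$. Hence
\[
LR(a)\,y_n=G(1_{RV},u_{V'})^{(n)}(a\,\pr)=y_n\,R(a)\ .
\]
So $y_n$ is natural in $V$. For a scalar $a=s$, the middle term is $s^ny_n$. Thus $y_n$ vanishes outside weight $n$ and takes values in weight $n$, and the sum $y=\sum_ny_n$ is well defined.

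The algebra $H(RV,V)$ is abelian and $\pr$ is a cycle. So $\sum_nt^ny_n$ satisfies the Maurer--Cartan equation as a formal power series in $t$. The coefficient of $t^n$ in this equation is the weight $n$ part of the Maurer--Cartan equation for $y$. Therefore $y$ is a twisting morphism. Let
\[
Y:LRV\longrightarrow LRV
\]
be the corresponding morphism of dg algebras. It preserves weights and is natural in $V$.

From $\epsilon_Vu_V=1$ we get $\epsilon_Vy_1=\pr$. So $Y$ is the identity on the subalgebra $LV\subseteq LRV$ generated by weight $1$. Next, let $W$ be the complex $RV$ seen as a trivial algebra, and let $q:LRV\to W$ be the projection onto indecomposables, which is a strict morphism. Lemma \ref{lem:key} applied to $\Psi=qu_V$ gives $qy_n=0$ for $n\ge2$. Thus $Y$ sends a generator of weight $n\geq2$ into the subalgebra generated by the generators of weight less than $n$.

It follows that $Y^{n-1}$ sends the weight $n$ part of $LRV$ into $LV$, on which $Y$ is the identity. The powers of $Y$ therefore stabilize in each weight. Their limit is a morphism of dg algebras $LRV\to LV$ that is natural in $V$ and is the identity on $LV$. Its restriction to generators is a natural twisting morphism $\C(V)\to\P(V)$. In characteristic $0$, a natural transformation of Schur functors comes from a map of graded $\Sy$-modules $\lambda:\C\to\P$. This map is the identity in arity $1$ and satisfies \eqref{eq:gauge}. This proves (2).

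\medskip

Assume (2), and define
\[
\Lambda_n(x_1,\dots,x_n)=\gamma_A(\lambda\circ1)\,\mathbf{x}\,\Delta^n_D\ .
\]
These maps are natural on $\J$, and $\Lambda_1$ is the identity. A Maurer--Cartan element of the abelian algebra $\hom(D,A)\otimes\m$ is a chain map $x:D\to A\otimes\m$. Then $\Lambda(x)$ is the composite
\[
D\xrightarrow{\ \C(x)\Delta_D\ }\C(A\otimes\m)\xrightarrow{\ \lambda\ }\P(A\otimes\m)\xrightarrow{\ \gamma\ }A\otimes\m
\]
of a morphism of coalgebras, a twisting morphism and a morphism of algebras. So it is a twisting morphism. By the criterion at the end of Section \ref{sub:conv}, $\Lambda$ is an $\infty$-morphism. This proves (3).

\medskip

Finally, given $\Lambda$ as in (3), the formula $G(\Phi,\Psi)=\Lambda\hom(\phi_1,\psi_1)\Lambda^{-1}$ defines a strict extension. \qed

\begin{corollary}\label{cor:nostrict}
If $\alpha$ is Koszul and $\P(n)$ has non-zero homology for some $n\ge2$, then $H$ has no strict extension.
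\end{corollary}

\begin{proof}
A map $\lambda$ as in \eqref{eq:gauge} would make $\P(V)=LV$ a retract of $LRV$, whose homology is concentrated in weight $1$.
\end{proof}

\section{Natural operations on algebras and coalgebras}\label{sec:operations}

To apply Theorem \ref{thm:end}, we need to know all derived natural operations on the complexes involved. Naturality alone does not force an operation to be $\K$-multilinear in the derived sense, so we work over $\Q$. We write $\RNat=\RNat_\Q$, and $P\tp n$ for the $n$-th tensor power of $P$ over $\Q$. We use two general facts.
\begin{itemize}
\item[(N1)] If a functor $F$ is left adjoint to $j$, then $j^*$ is left adjoint to $F^*$. That is, $\RNat(Pj,Q)\simeq\RNat(P,QF)$.
\item[(N2)] Let $z$ be a natural endomorphism of the identity of the indexing category. If $P(z)=2$ and $Q(z)-2$ is invertible, then $\RNat(P,Q)\simeq0$. Indeed, $Q(z)\theta=\theta P(z)$ for every homology class $\theta$ of $\RNat(P,Q)$.
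\end{itemize}

\subsection{Schur functors}

The first lemma is proved by the usual cross-effect argument of functor homology.

\begin{lemma}\label{lem:yoneda}
Let $X$ be an $\Sy$-module, let $M$ and $N$ be chain complexes, and let $V$ range over $\Ch_\K$. For $n\ge1$, the canonical maps
\begin{align*}
X(n)&\longrightarrow\RNat\big(V\tp n,X(V)\big)\ ,\\
\hom\big(X(n)\otimes M^{\otimes n},N\big)&\longrightarrow\RNat\big(\hom(V,M)\tp n,\hom(X(V),N)\big)
\end{align*}
are equivalences.
\end{lemma}

\begin{proof}
Let $\mathsf V=\Ch_\K$ and $a=\K$ in the first case, and $\mathsf V=\Ch_\K^\op$ and $a=M$ in the second. Both targets have the form $\RNat(Y\tp n,Q)$ with $Y=\hom_{\mathsf V}(a,-)$. The direct sum $\mathsf V^n\to\mathsf V$ is left adjoint to the diagonal. By (N1), the target is therefore
\[
\RNat\big(Y(V_1)\otimes_\Q\dots\otimes_\Q Y(V_n),\ Q(V_1\oplus\dots\oplus V_n)\big)\ .
\]
Decompose $Q(V_1\oplus\dots\oplus V_n)$ according to the weights $(k_1,\dots,k_n)$ in the $V_i$, and write it as $Q_0\oplus Q_1\oplus\dots\oplus Q_n$. Here $Q_0$ has weights $(1,\dots,1)$, and $Q_i$ collects the weights whose first entry different from $1$ is $k_i$. By (N2), applied to multiplication by $2$ on $V_i$, the summand $Q_i$ contributes nothing for $i\geq1$.

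The functor $Q_0$ is $X(n)\otimes V_1\otimes\dots\otimes V_n$ in the first case and $\hom(X(n)\otimes V_1\otimes\dots\otimes V_n,N)$ in the second. Both $Y$ and $Q_0$ preserve quasi-isomorphisms, so we may replace $\Ch_\K$ by $\mathcal D(\K)$. There $Q_0$ is exact in each variable, and $Y$ is the mapping spectrum corepresented by $a$. Recall that $\mathcal D(\Q)$ is a full subcategory of spectra. The stable Yoneda lemma says that, for an exact functor $T$, evaluation at $1_a$ is an equivalence $\RNat(Y,T)\simeq T(a)$. Applying it in one variable after another identifies the target with $Q_0(a,\dots,a)$, which is the source. The canonical map becomes the identity, up to a non-zero rational factor that depends on how invariants are identified with coinvariants.
\end{proof}

\subsection{Two resolutions}

The monad $RL$ gives a cosimplicial coalgebra $(RL)^{\bullet+1}V$ with a coaugmentation from $V$. The comonad $LR$ gives a simplicial algebra $(LR)^{\bullet+1}V$ with an augmentation to $V$. They are the Schur functors of a cosimplicial $\Sy$-module $X^\bullet$ and of a simplicial $\Sy$-module $X_\bullet$. These resolutions converge in each arity, whether or not $\alpha$ is Koszul.

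\begin{lemma}\label{lem:converge}
For all $n$, the maps $\Omega\C(n)\to\Tot(\Omega_\iota X^\bullet)(n)$ and $\operatorname{hocolim}(\B_\pi X_\bullet)(n)\to\B\P(n)$ are equivalences.
\end{lemma}

\begin{proof}
Call a coaugmented cosimplicial complex \emph{split} if it has extra codegeneracies, always on the same side. Let $\mathcal N$ be the smallest class of coaugmented cosimplicial complexes that contains the split ones, is closed under retracts, and contains the third term of a short exact sequence whenever it contains the other two. Every member of $\mathcal N$ is a homotopy limit diagram. The levelwise tensor product is exact, and the tensor product of two split objects is split. Hence $\mathcal N$ is closed under tensor products. It also contains the constant objects.

We show by induction on $n$ that $X^\bullet(n)$, with its coaugmentation, lies in $\mathcal N$. The object $(LX^\bullet)(n)$ is split by the counit $\epsilon$. The filtration $(*)$ on it is preserved by the cosimplicial operators. Its graded pieces for $k\ge2$ lie in $\mathcal N$ by induction, so the remaining piece $X^\bullet(n)$ does too. Now $(*)$ for $\Omega_\iota$ shows that $(\Omega_\iota X^\bullet)(n)$ lies in $\mathcal N$. Its coaugmentation has source $(\Omega_\iota I)(n)=\Omega\C(n)$, which proves the first claim.

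The second claim has the same proof with augmented simplicial complexes and homotopy colimits, starting from the fact that $RX_\bullet$ is split.
\end{proof}

\subsection{Operations for strict morphisms and for infinity-morphisms}\label{sub:ops}

Put
\[
\widetilde A=\Omega_\iota RA\qquad\text{and}\qquad\widetilde D=\B_\pi LD\ .
\]
These are functors from $\Alg_\infty$ to $\Omega\C$-algebras and from $\Cog_\infty$ to $\B\P$-coalgebras, both with strict morphisms. Since $\iota$ and $\pi$ are Koszul, the counit and the unit
\begin{equation}\label{eq:tilde}
\widetilde A\longrightarrow g^*A\qquad\text{and}\qquad f_*D\longrightarrow\widetilde D
\end{equation}
are quasi-isomorphisms. They are natural for strict morphisms. The inclusion $A\to\widetilde A$ is a section of the first, and the projection $\widetilde D\to D$ is a retraction of the second. These two chain maps are therefore quasi-isomorphisms, and they are natural for $\infty$-morphisms, which act on $A$ and $D$ through their linear components.

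\begin{proposition}\label{prop:ops}
For $n\ge1$ and all chain complexes $M$ and $N$, the structure maps induce the following equivalences.
\begin{enumerate}
\item[(a)] $\P(n)\simeq\RNat(A\tp n,A)$, for $A$ ranging over $\Alg$.
\item[(b)] $\hom(\C(n)\otimes M^{\otimes n},N)\simeq\RNat(\hom(D,M)\tp n,\hom(D,N))$, for $D$ ranging over $\Cog$.
\item[(c)] $\Omega\C(n)\simeq\RNat(\widetilde A\tp n,\widetilde A)$, for $A$ ranging over $\Alg_\infty$.
\item[(d)] $\hom(\B\P(n)\otimes M^{\otimes n},N)\simeq\RNat(\hom(\widetilde D,M)\tp n,\hom(\widetilde D,N))$, for $D$ ranging over $\Cog_\infty$.
\end{enumerate}
\end{proposition}

Part (a) is a derived form of the reconstruction theorem of Drummond-Cole, Hirsh and Lejay \cite{dhl}. Compare also the recovery of an operad from Goodwillie derivatives recalled in \cite{bh}.

\begin{proof}
The forgetful functors $\Alg\to\Ch_\K$ and $\Cog^\op\to\Ch_\K^\op$ have left adjoints $V\mapsto\P(V)$ and $V\mapsto\C(V)$. So (a) and (b) follow from (N1) and Lemma \ref{lem:yoneda}.

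\medskip

For (c), let $w:\Alg_\infty\to\Ch_\K$ be the underlying complex, and let $Q(A)=\widetilde A$. Using $A\simeq\widetilde A$, the right-hand side becomes
\[
\RNat(w\tp n,Q)\simeq\RNat\big(V\tp n,(w_*Q)(V)\big)\ ,
\]
where $w_*$ is the homotopy right Kan extension. Since $A$ is the complex of primitives of $RA$, chain maps $V\to A$ are the same as morphisms of coalgebras $V\to RA$. Thus $(w_*Q)(V)$ is the homotopy limit of $\Omega_\iota RA$ over the category of morphisms $V\to RA$.

The resolution $(RL)^{\bullet+1}V$ is a cosimplicial object of this category, and we claim that it is homotopy initial. By Quillen's Theorem A, it suffices to show that for each $A$ the fibres of the augmentation
\[
\operatorname{Hom}_{\Cog}\big((RL)^{\bullet+1}V,RA\big)\longrightarrow\operatorname{Hom}_{\Cog}(V,RA)
\]
are contractible simplicial sets. By adjunction, this augmented simplicial set is obtained by applying $\operatorname{Hom}_{\Alg}(-,A)$ to the split object $LV\to L(RL)^{\bullet+1}V$. It therefore has extra degeneracies, which proves the claim.

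So $(w_*Q)(V)\simeq\Tot\Omega_\iota(RL)^{\bullet+1}V$, naturally in $V$. By Lemma \ref{lem:yoneda}, the right-hand side of (c) is $\Tot(\Omega_\iota X^\bullet)(n)$. The action of $\Omega\C(n)$ on elements of $V$ factors through $\Omega_\iota V$, so the map in (c) is the coaugmentation. It is an equivalence by Lemma \ref{lem:converge}.

\medskip

For (d), use $\widetilde D\simeq D$ in the source and take the right Kan extension along $\Cog_\infty^\op\to\Ch_\K^\op$. Chain maps $D\to V$ are the same as morphisms of algebras $LD\to V$. The augmented simplicial set
\[
\operatorname{Hom}_{\Alg}\big(LD,(LR)^{\bullet+1}V\big)=\operatorname{Hom}_{\Cog}\big(D,R(LR)^{\bullet+1}V\big)
\]
has extra degeneracies. As before, the Kan extension of $\hom(\widetilde D,N)$ is therefore $\Tot\hom(\B_\pi(LR)^{\bullet+1}V,N)$. By Lemma \ref{lem:yoneda}, the right-hand side of (d) is
\[
\Tot\hom\big((\B_\pi X_\bullet)(n)\otimes M^{\otimes n},N\big)\ ,
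\]
and the map in (d) is induced by the augmentation. We conclude again by Lemma \ref{lem:converge}.
\end{proof}

\section{Coherent functoriality for arbitrary twisting morphisms}\label{sec:coherent}

An operad over $\K$ can be regarded as an operad over $\Q$. This does not change its category of algebras, since the scalars are operations of arity $1$.

\begin{definition}
The twisting morphism $\alpha$ is \emph{regular} if there is a morphism $h:\P\to\Omega\C$ in the homotopy category of operads over $\Q$ such that $ghg=g$ in that category.
\end{definition}

The name comes from von Neumann regular elements of a ring. Our main result is the following.

\begin{theorem}\label{thm:main}
The functor $H=\hom^\alpha$ has a coherent extension if and only if $\alpha$ is regular. If $\K=\Q$, the space of coherent extensions is the homotopy fibre over $g$ of the map
\[
\Map_\Q(\P,\Omega\C)\longrightarrow\Map_\Q(\Omega\C,\P)\ ,\qquad h\longmapsto ghg\ .
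\]
\end{theorem}

We first show that a coherent extension has no freedom on underlying complexes. We then show that its $\sL$-structure is always a convolution structure.

\subsection{The underlying chain complexes}

Let $U:\J_\infty\to\mathcal D(\Q)$ be given by $U(D,A)=\hom(D,A)$ and $U(\Phi,\Psi)=\hom(\phi_1,\psi_1)$.

\begin{lemma}\label{lem:rigid}
The homotopy fibre of $j^*:\Fun(\J_\infty,\mathcal D(\Q))\to\Fun(\J,\mathcal D(\Q))$ over $Uj$ is contractible.
\end{lemma}

\begin{proof}
The functor $j^*$ is conservative, so the fibre is an $\infty$-groupoid. We show that $U$ is terminal in it. It suffices to prove that $\RNat(G,U)\to\RNat(Gj,Uj)$ is an equivalence whenever $Gj\simeq Uj$.

The map $U\to\Tot U(jF)^{\bullet+1}$ is an equivalence, because the coaugmented cosimplicial object becomes split after restriction along $j$. Put $T=Fj$. By (N1),
\[
\RNat(G,U)\simeq\Tot\RNat(Gj,UjT^\bullet)\ .
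\]
Here the codegeneracies are induced by the counit $T\to1$, and the projection to the zeroth term is the restriction map. Using $Gj\simeq Uj$, and (N1) for the forgetful functor on $\J$, the $p$-th term is
\[
\RNat\Big(\hom(V,W),\ \hom\big((RL)^p\C(V),(LR)^p\P(W)\big)\Big)\ ,
\]
where $V$ and $W$ range over chain complexes. By (N2), only the summand of weight $1$ in both $V$ and $W$ contributes. On this summand, which is $\hom(V,W)$, the maps induced by $\eta$ and $\epsilon$ are identities. So all codegeneracies are equivalences, and hence so are all cofaces. The totalization is then equivalent to its zeroth term.
\end{proof}

\subsection{Homotopy Lie structures are convolution structures}

\begin{proposition}\label{prop:rep}
Let $X:\mathsf I\to\Ch_\K$ be a functor. Forming convolution algebras relative to $\iota$ and to $\pi$ gives equivalences
\[
\Str^\K_{\Omega\C}(X)\simeq\Str^\Q_{\sL}\big(\hom(D,X)\big)\qquad\text{and}\qquad\Str^\K_\P(X)\simeq\Str^\Q_{\sL}\big(\hom(\widetilde D,X)\big)\ .
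\]
On the right-hand sides, the functors are defined on $\Cog^\op\times\mathsf I$ and on $\Cog_\infty^\op\times\mathsf I$ respectively.
\end{proposition}

\begin{proof}
Let $\mathscr B=\C$ and $Z=\hom(D,X)$ in the first case, and $\mathscr B=\B\P$ and $Z=\hom(\widetilde D,X)$ in the second. Since $\Omega\B\P\to\P$ is a quasi-isomorphism, the left-hand side is $\Str^\K_{\Omega\mathscr B}(X)$ in both cases.

Up to natural quasi-isomorphism, we may assume that $X$ is fibrant in the injective model structure on $\Fun(\mathsf I,\Ch_\K)$, in which all objects are cofibrant. Let $\E(n)$, for $n\geq1$, be the complex of $\K$-linear natural transformations $X^{\otimes n}\to X$. It computes $\RNat_\K(X^{\otimes n},X)$. The operad $\E$ acts on $X$, and Theorem \ref{thm:end} gives
\[
\Str^\K_{\Omega\mathscr B}(X)\simeq\Map_\K(\Omega\mathscr B,\E)\ .
\]
The convolution operad $\hom(\mathscr B,\E)$ acts on $Z$. We compute $\RNat(Z\tp n,Z)$ by first taking derived natural transformations in $D$ and then the homotopy end over $\mathsf I$. By Proposition \ref{prop:ops}(b) or (d), this gives
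\[
\RNat(Z\tp n,Z)\simeq\int_{i\in\mathsf I}\hom\big(\mathscr B(n)\otimes X(i)^{\otimes n},X(i)\big)\simeq\hom\big(\mathscr B(n),\E(n)\big)\ ,
\]
compatibly with the action. So Theorem \ref{thm:end} also gives
\[
\Str^\Q_{\sL}(Z)\simeq\Map_\Q\big(\sL,\hom(\mathscr B,\E)\big)\ .
\]
The convolution construction is natural in the operad. Hence the map of the statement corresponds to the map between these mapping spaces obtained by applying $\hom(\mathscr B,-)$ and precomposing with $\sL\to\hom(\mathscr B,\Omega\mathscr B)$.

The operads $\Omega\mathscr B$ and $\sL$ are cofibrant, and $\E\otimes\mathcal A_\bullet$ is a simplicial frame on $\E$. The functor $\hom(\mathscr B,-)$ preserves limits, surjections and quasi-isomorphisms, so $\hom(\mathscr B,\E\otimes\mathcal A_\bullet)$ is a simplicial frame on $\hom(\mathscr B,\E)$. Computed with these frames, both mapping spaces are the simplicial set $\Tw(\mathscr B,\E\otimes\mathcal A_\bullet)$, and the map between them is the identity.
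\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:change} and \eqref{eq:tilde}, there is a quasi-isomorphism of $\sL$-algebras
\begin{equation}\label{eq:restrict}
\hom^\pi(\widetilde D,A)\longrightarrow\hom^\pi(f_*D,A)=\hom^\iota(D,g^*A)\ ,
\end{equation}
natural on $\J$. Both sides preserve quasi-isomorphisms in $A$, so \eqref{eq:restrict} is a natural equivalence on $\Cog^\op\times\mathcal{A}lg_\P$.

\medskip

Suppose that $\alpha$ is regular. Then $h$ induces a functor $h^*:\mathcal{A}lg_{\Omega\C}\to\mathcal{A}lg_\P$ with $g^*h^*g^*\simeq g^*$. Define a functor $\J_\infty\to\mathcal L$ by
\begin{equation}\label{eq:formula}
G(D,A)=\hom^\pi\big(\widetilde D,\ h^*\widetilde A\big)\ .
\end{equation}
Its restriction to $\J$ is
\[
G(D,A)\simeq\hom^\iota(D,g^*h^*\widetilde A)\simeq\hom^\iota(D,g^*h^*g^*A)\simeq\hom^\iota(D,g^*A)=H(D,A)\ .
\]
So $G$ is a coherent extension.

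\medskip

For the converse, let $\mathfrak E$ be the space of coherent extensions of $H$ as a functor to $\sL$-algebras over $\Q$. Every coherent extension gives a point of $\mathfrak E$, and for $\K=\Q$ the two spaces coincide. By Lemma \ref{lem:rigid}, $\mathfrak E$ is the homotopy fibre over $H$ of the left vertical map in the diagram
\[
\begin{CD}
\Str^\Q_{\sL}(U)@<\simeq<<\Str^\K_\P(w)@>>>\Str^\Q_\P(w)@<\simeq<<\Map_\Q(\P,\Omega\C)\\
@VVV@VVV@VVV@VV{h\mapsto ghg}V\\
\Str^\Q_{\sL}(Uj)@<\simeq<<\Str^\K_{\Omega\C}(w_0)@>>>\Str^\Q_{\Omega\C}(w_0)@<\simeq<<\Map_\Q(\Omega\C,\P)\,.
\end{CD}
\]
Here $w$ and $w_0$ are the underlying complex functors on $\Alg_\infty$ and on $\Alg$. The two middle vertical maps restrict to strict morphisms and apply $g^*$. We explain the three squares.

The horizontal maps on the left are the equivalences of Proposition \ref{prop:rep}, where we identify $\hom(\widetilde D,A)$ with $U$ through the projection $\widetilde D\to D$. The left square commutes by \eqref{eq:restrict}. This equivalence respects the identification with $U$, because $\widetilde D\to D$ is a retraction of $D\to\widetilde D$.

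The horizontal maps in the middle restrict scalars to $\Q$. They are identities if $\K=\Q$.

The horizontal maps on the right send $h$ to $A\mapsto h^*\widetilde A$, and $\theta$ to $A\mapsto\theta^*A$. They are equivalences by Theorem \ref{thm:end} and Proposition \ref{prop:ops}(c) and (a). The right square commutes because \eqref{eq:tilde} gives $g^*h^*\widetilde A\simeq(ghg)^*A$, naturally in $h$ and compatibly with the inclusion $A\to\widetilde A$.

Along the bottom row, $H$ corresponds to the structure $A\mapsto g^*A$, and hence to $g$. We obtain a map from $\mathfrak E$ to the homotopy fibre over $g$ of $h\mapsto ghg$, which is an equivalence if $\K=\Q$. For any $\K$, a coherent extension gives a point of this fibre, so $\alpha$ is regular. \qed

\begin{remark}
If $h$ is $\K$-linear, it is represented by a twisting morphism $\beta:\B\P\to\Omega\C$. Then \eqref{eq:formula} is the convolution algebra
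\[
\hom^\beta(\B_\pi\Omega_\alpha D,\ \Omega_\iota\B_\alpha A)\ .
\]
By Lemma \ref{lem:rigid}, every coherent extension inverts the $\infty$-morphisms whose linear component is a quasi-isomorphism, in both slots. It therefore descends to the corresponding $\infty$-categorical localizations of $\Cog_\infty$ and $\Alg_\infty$.
\end{remark}

\section{Application: Some classical twisting morphisms}\label{sec:app}

The following examples show that the conditions of Theorems \ref{thm:koszul}, \ref{thm:strict} and \ref{thm:main} are distinct, and that the last one can fail. To a morphism $a:\mathscr Q\to\P$ from a Koszul operad we associate the twisting morphism $a\kappa$, where $\kappa$ is the canonical twisting morphism from the Koszul dual cooperad to $\mathscr Q$. In this case $g$ is equivalent to $a$.

\begin{example}
Let $\alpha=\kappa$ for a Koszul operad $\mathscr Q\neq I$, or let $\alpha=\pi:\B\Omega\mathrm{Com}^\vee\to\sL$ be the twisting morphism used in \cite[Sect.~9]{rnw1} to model mapping spaces. The convolution algebra is a coherent bifunctor of $\infty$-morphisms in an essentially unique way. By Corollary \ref{cor:nostrict}, no choice of formulas makes it a strict one.
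\end{example}

\begin{example}
Let $\alpha=0$, and suppose that $\C\circ\P$ is not acyclic in some arity $\geq2$. Then $\hom^\alpha_\ell$ and $\hom^\alpha_r$ do not commute up to homotopy, although a strict extension exists.
\end{example}

\begin{example}
The inclusion $a:\mathrm{Lie}\to\mathrm{Pois}$ has a retraction, which kills the product. So $a\kappa$ is regular, and a coherent extension exists. It cannot restrict to $\hom^\alpha_\ell$ and $\hom^\alpha_r$, since $a$ is not a quasi-isomorphism. There is no strict extension, since the differentials vanish and \eqref{eq:gauge} would force $a\kappa$ to vanish in arity $2$.
\end{example}

\begin{example}
Let $a$ be one of the canonical morphisms $\mathrm{Lie}\to\mathrm{Ass}$ and $\mathrm{Ass}\to\mathrm{Com}$. A morphism $h$ in the opposite direction induces a morphism of operads over $\Q$ on homology. It sends the product $\mu$ to an associative binary operation. In the first case this is a multiple of the bracket. In the second it is symmetric, and so a multiple of the anticommutator. Neither the bracket nor the anticommutator is associative, so $h(\mu)=0$. Hence $aha$ kills the binary generator of the source, while $a$ does not, and $a\kappa$ is not regular. For these two twisting morphisms, each slot of the convolution algebra accepts $\infty$-morphisms by Theorem \ref{thm:rnw}, but no bifunctor accepts them in both slots, even up to coherent homotopy.
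\end{example}

\end{document}
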